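\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{introthm}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{introrem}{Remark}
\newcommand{\on}{\operatorname}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qb}{\bar{\mathbb{Q}}_p}
\newcommand{\Zb}{\bar{\mathbb{Z}}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\GL}{\mathrm{GL}}
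\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Spec}{\on{Spec}}
\newcommand{\Spf}{\on{Spf}}
\newcommand{\Ad}{\on{Ad}}

\begin{document}
\title[Irreducible components of Emerton--Gee stacks.]{On the irreducible components of potentially semistable Emerton--Gee stacks.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the irreducible components of the moduli stacks of potentially semistable and potentially crystalline representations of the Galois group of a $p$-adic field, with values in a split reductive group. The prime, the field, the Hodge type and the inertial type are arbitrary. The components are the non-empty preimages of the irreducible components of the stack of Weil--Deligne parameters. We make the answer explicit for all groups in the potentially crystalline case, and for $\GL_d$ in the potentially semistable case. As a corollary, the special fiber of every potentially crystalline stack for $\GL_d$ is connected in codimension one.
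\end{abstract}

\maketitle
\tableofcontents

\subsection*{Introduction.}
In \cite{EG23}, Emerton and Gee construct $p$-adic formal algebraic stacks that parametrize potentially semistable, or potentially crystalline, representations of the Galois group of a $p$-adic field. The versal rings of these stacks are the deformation rings of Kisin \cite{Kis08}. The irreducible components of Kisin's rings govern the reach of automorphy lifting theorems, and they are difficult to compute. On the stack the residual representation is allowed to move, so two branches through one point may belong to a single global component. The aim of this article is to find these global components. It turns out that the Weil--Deligne parameter is the only thing that separates them.

We first describe the objects. Let $K/\Q_p$ be a finite extension whose residue field has $q$ elements, and let $\Phi\in W_K$ be a geometric Frobenius. Let $G$ be a split connected reductive group over $\Z_p$ with Lie algebra $\mathfrak g$. Fix a Hodge type $\lambda$, an inertial type $\tau:I_K\to G(\Qb)$ and a symbol $?\in\{\sst,\crys\}$. We denote by $\cX_G^{?,\lambda,\tau}$ the stack of potentially semistable (respectively potentially crystalline) representations of type $(\lambda,\tau)$, see Theorem \ref{thm:stack}. It is flat over $\Z_p$. Its irreducible components are taken in the characteristic $0$ sense of \S\ref{ss:components}, and should not be confused with those of its special fiber.

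Let $H\subseteq G_{\Qb}$ be the centralizer of $\tau$. It acts by conjugation on the scheme of Weil--Deligne parameters
\[\bW^{\sst}=\{(F,N)\in G\times \on{Lie}H\mid F\tau(g)F^{-1}=\tau(\Phi g\Phi^{-1})\text{ for } g\in I_K,\ \Ad(F)N=q^{-1}N\}\]
and on the closed subscheme $\bW^{\crys}$ where $N=0$. For an irreducible component $\bC$ of $[\bW^?/H]$, let $\cX_\bC$ be the locus in $\cX_G^{?,\lambda,\tau}$ of representations whose Weil--Deligne parameter lies in $\bC$.

\begin{introthm}[Theorem \ref{thm:main}]\label{intro:1}
The irreducible components of $\cX_G^{?,\lambda,\tau}$ are exactly the non-empty loci $\cX_\bC$. These are pairwise distinct and geometrically irreducible.
\end{introthm}

The next two results say which $\bC$ occur.

\begin{introthm}[Theorem \ref{thm:crys}]\label{intro:2}
The irreducible components of $\cX_G^{\crys,\lambda,\tau}$ are in bijection with the Frobenius-twisted conjugacy classes in $\pi_0(H)$. In particular, $\cX_G^{\crys,\lambda,\tau}$ is geometrically irreducible if $\tau$ is trivial or if $G=\GL_d$.
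\end{introthm}

For $G=\GL_d$, a \emph{monodromy type} over $\tau$ is a multiset $\{(\rho_i,m_i)\}_{1\le i\le s}$ with $\tau\simeq\bigoplus_i(\rho_i|_{I_K})^{m_i}$, where $m_i\geq1$ and $\rho_i$ is an irreducible representation of $W_K$ taken up to unramified twist. We say that it is \emph{$\lambda$-acceptable} if there are $\mu_1,\dots,\mu_s\in\Q$ with the following property: the convex polygon with slopes $\mu_i+a$, for $0\le a<m_i$, each repeated $\dim\rho_i$ times, lies on or above the Hodge polygon of $\lambda$ and has the same endpoints.

\begin{introthm}[Theorem \ref{thm:GL}]\label{intro:3}
The irreducible components of $\cX_{\GL_d}^{\sst,\lambda,\tau}$ are in bijection with the $\lambda$-acceptable monodromy types over $\tau$. Each of them meets the potentially crystalline component in characteristic $0$. If $\lambda$ is regular, every monodromy type is $\lambda$-acceptable.
\end{introthm}

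Irreducibility in characteristic $0$ constrains the geometry in characteristic $p$.

\begin{introthm}[Theorem \ref{thm:special}]\label{intro:4}
The special fiber of every irreducible component of $\cX_G^{?,\lambda,\tau}$ is connected in codimension one. In particular, this holds for the special fiber of $\cX_{\GL_d}^{\crys,\lambda,\tau}$.
\end{introthm}

\begin{introrem}
For regular $\lambda$, the special fiber of $\cX_{\GL_d}^{\crys,\lambda,\tau}$ is a union of components labelled by Serre weights \cite[Theorems 4.8.14, 6.5.1]{EG23}. Join two weights by an edge when their components meet in codimension one. Theorem \ref{intro:4} says that the weights that occur span a connected graph.
\end{introrem}

\begin{introrem}
We do not count the components of an individual deformation ring. We do show that each component of a potentially crystalline deformation ring is Zariski dense in a component of the stack (Corollary \ref{cor:dense}). For $\GL_d$, a closed condition on the stack can therefore be tested on one component of one deformation ring. For example, a coherent sheaf on $\cX_{\GL_d}^{\crys,\lambda,\tau}$ that is locally free in characteristic $0$ has the same rank on all components of all deformation rings. Such sheaves are predicted by the conjectures of \cite{EGH}.
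\end{introrem}

\begin{introrem}
The existence of the stacks is an input for us, stated in Theorem \ref{thm:stack}. For $\GL_d$ it is proved in \cite{EG23}. For other groups we rely on the preprints \cite{Lee23} and \cite{Lin23}.
\end{introrem}

We now discuss earlier work. Kisin \cite{Kis09} described the components of many two-dimensional Barsotti--Tate deformation rings, where ordinary and non-ordinary lifts lie on different components. The geometry of the stacks has been studied through explicit models in the two-dimensional tamely potentially Barsotti--Tate case \cite{CEGS24}, and for generic tame types over unramified fields \cite{LLHLM23}. Bartlett \cite{Bar23} proved irreducibility of the special fiber for unramified $K$ and certain irregular weights. With no $p$-adic Hodge-theoretic condition, B\"ockle--Iyengar--Pa\v{s}k\=unas \cite{BIP23} found the components of the deformation rings, and Le--Strauch--Wang \cite{LSW26} found the connected components of the stack and of its generic fiber. The generic fiber of the potentially semistable stacks is studied in \cite{EGH} and \cite{Wan26}. To our knowledge, their irreducible components had not been determined for general $(\lambda,\tau)$. On the Weil--Deligne side the components are well understood, see \cite{BG19} and \cite{HH20}.

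Here is an outline of the proof of Theorem \ref{intro:1}. Fontaine's functor gives a period morphism from the generic fiber of the stack to a stack of filtered Weil--Deligne parameters, as in the work of Pappas--Rapoport \cite{PR09} and Hellmann \cite{Hel13}. Two lattices in one representation are joined by an annulus. Two general weakly admissible parameters over the same $\bC$ are joined by a chain of affinoid curves, because the possible Frobenius slopes form a convex set. The difficulty is to lift such a curve $Q$. The theorem of Colmez--Fontaine only lifts its classical points, and these form a totally disconnected set. Whether integral structures exist at the remaining points is a question raised in \cite{Hel13}.

We avoid this question by using a correspondence. Since the stack is quasi-compact, it has an affinoid chart $U$. We take the Zariski closure in $U\times Q$ of the locus where the two families of parameters are isomorphic. The closure acquires points where they are not isomorphic, but it is compact. If $Q$ met two components of the stack, compactness would force two pieces of the correspondence to overlap over $Q$. Flatness then moves the overlap back into the isomorphism locus, and this gives a contradiction.

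In \S\ref{s:linear} we construct the chains of curves. In \S\ref{s:main} we prove Theorem \ref{intro:1}. In \S\ref{s:explicit} we deduce the other three theorems.

\section{Notation.}
The prime $p$ is arbitrary. We write $q=p^f$, and $v$ denotes the valuation on $\Qb$ with $v(p)=1$. We let $\Gal_K\supseteq W_K\supseteq I_K$ be the Galois, Weil and inertia groups of $K$.

An inertial type is a homomorphism $\tau:I_K\to G(\Qb)$ with open kernel that extends to $W_K$. We fix a finite Galois extension $L/K$ such that $\tau$ is trivial on $I_L$. The group $H$ is reductive, and it may be disconnected. A Hodge type is a family $\lambda=(\lambda_\kappa)$ of conjugacy classes of cocharacters of $G$, indexed by the embeddings $\kappa:K\to\Qb$. We let $\Fl$ be the product over $\kappa$ of the flag varieties of filtrations of type $\lambda_\kappa$. Fontaine's functors are covariant, and $\lambda$ records the jumps of the Hodge filtration.

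We fix $?$ and write $\bW=\bW^?$ and $\bY=\bW\times\Fl$. We view a component $\bC$ of $[\bW/H]$ as an $H$-stable closed subset of $\bW$. The coefficient field $E\subseteq\Qb$ is finite over $\Q_p$, with ring of integers $\cO$, uniformizer $\varpi$ and residue field $\F$. We assume that $E$ contains all conjugates of $L$, and that $\tau$ and the irreducible components of $H$ and $\bW$ are defined over $E$.

Topological terms refer to the Zariski topology unless we say ``$p$-adic''. Recall that a dense constructible subset of a variety over $\Qb$ is $p$-adically dense.

\section{Families of weakly admissible parameters.}\label{s:linear}
\subsection{Recollections on filtered Weil--Deligne parameters.}\label{ss:WD}
A \emph{filtered Weil--Deligne representation} over an $E$-algebra is a finite projective module $W$ with the following data:
\begin{enumerate}
\item an action $r$ of $W_K/I_L$;
\item an endomorphism $N$ that commutes with $r(I_K)$ and satisfies $Nr(\Phi)=q\,r(\Phi)N$;
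\item for each $\kappa$, a finite decreasing filtration of $W$ by direct summands.
\end{enumerate}
These form a $\otimes$-category equivalent to that of filtered $(\varphi,N,\Gal(L/K))$-modules $D$. Without filtrations this is Fontaine's construction \cite[Proposition 4.1]{BS07}, in which $W$ is the component of $D$ at one embedding of the maximal unramified subfield of $L$. A Galois-stable filtration on $D_L$ amounts to an arbitrary filtration on one component of $D_L$ above each $\kappa$, and a fixed power of $\varphi$ identifies this component with $W$.

Over $\Qb$, for a subspace $W'\subseteq W$ stable under $r$ and $N$, put
\[t_N(W')=\frac1f\,v(\det r(\Phi)|_{W'}),\qquad t_H(W')=\frac1{[K:\Q_p]}\sum_\kappa\sum_i i\dim\on{gr}^i_\kappa W'.\]
We call $W$ \emph{weakly admissible} if $t_H(W')\le t_N(W')$ for all such $W'$, with equality for $W'=W$. By \cite{CF00}, these objects correspond to the representations of $\Gal_K$ over $\Qb$ that become semistable over $L$.

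Fix a faithful representation $V$ of $G_{\Qb}$. We call $y\in\bY(\Qb)$ \emph{admissible} if it makes $V$ weakly admissible. It then makes every representation of $G$ weakly admissible, since each is a direct summand of a sum of tensor products of copies of $V$ and $V^\vee$. By the Tannakian formalism, we obtain a bijection $\rho\mapsto D(\rho)$ from the conjugacy classes of representations $\rho:\Gal_K\to G(\Qb)$ of type $(?,\lambda,\tau)$ to the $H$-orbits of admissible points of $\bY(\Qb)$.

\subsection{Tori of parameters.}
The following lemma is a variant of the Jacobson--Morozov arguments in \cite[\S 2]{BG19}.

\begin{lemma}\label{lem:torus}
For every component $\bC$ there are a point $(F_0,N_0)\in\bC$ with $F_0$ semisimple, and a torus $S\subseteq H$ centralizing $F_0$ and $N_0$, such that $H\cdot(F_0S\times\{N_0\})$ is a dense subset of $\bC$. If $N_0=0$, we can take $F_0$ of finite order and $S$ a maximal torus of the centralizer of $F_0$ in $H$.
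\end{lemma}
\begin{proof}
For $(F,N)\in\bW$ the element $N$ is nilpotent, and $\on{Lie}H$ has finitely many nilpotent orbits. If $N$ is fixed, the possible $F$ form a coset of the centralizer of $N$ in $H$. Hence $\bC$ is the closure of $H\cdot(C^\circ F\times\{N_0\})$ for some $(F,N_0)\in\bW$, where $C$ is the centralizer of $N_0$ in $H$. Note that $F$ normalizes $H$ and $C$.

Complete $N_0$ to an $\mathfrak{sl}_2$-triple in $\on{Lie}H$, taken to be zero if $N_0=0$. Let $\xi$ be its cocharacter and let $M\subseteq C$ be its centralizer in $H$, which is reductive. The element $F\xi(q^{1/2})$ fixes $N_0$. By Kostant's theorem, there is $c\in C^\circ$ such that $F_1=cF\xi(q^{1/2})$ fixes the triple. Some power of $F_1$ centralizes $\tau$ and therefore lies in $M$. Thus $F_1$ and $M$ generate an algebraic group with identity component $M^\circ$. Every connected component of such a group contains an element of finite order. After multiplying $c$ by an element of $M^\circ$, we may assume that $F_1$ has finite order. Then $F_0:=F_1\xi(q^{-1/2})\in C^\circ F$ is semisimple.

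The weights $j$ of $\xi$ on $\on{Lie}C$ are non-negative, and the weight $0$ part is $\on{Lie}M$. On the weight $j$ part, the eigenvalues of $\Ad F_0$ are $q^{-j/2}$ times roots of unity. So the fixed space of $\Ad F_0$ on $\on{Lie}C$ is the Lie algebra of the connected reductive group $M_1=(M^{F_1})^\circ$. Since $F_0$ is semisimple, the map
\[C^\circ\times M_1\to F_0C^\circ,\qquad (c,x)\mapsto cF_0xc^{-1}\]
has surjective differential at $(1,1)$, so it is dominant. Let $S$ be a maximal torus of $M_1$. Its $M_1$-conjugates are dense in $M_1$, and $M_1$ centralizes $F_0$. The lemma follows.
\end{proof}

We fix $(F_0,N_0,S)$ for each $\bC$. Write $V=\bigoplus_jV_j$ for the decomposition into simultaneous eigenspaces of $F_0$ and $S$, with eigenvalues $\beta_j$ and characters $\chi_j$. Let $S'\subseteq S$ be the set of $z$ such that
\begin{enumerate}
\item the numbers $\beta_j\chi_j(z)$ are pairwise distinct, and
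\item $(F_0z,N_0)$ is a smooth point of $\bW_{\mathrm{red}}$.
\end{enumerate}
Each condition defines a non-empty open subset of $S$, the second by Lemma \ref{lem:torus}.

\begin{definition}\label{def:general}
A point of $\bY(\Qb)$ is \emph{$\bC$-general} if its image in $\bW$ is $H$-conjugate to $(F_0z,N_0)$ for some $z\in S'$.
\end{definition}

The $\bC$-general points are dense and constructible in $\bC\times\Fl$, so they are $p$-adically dense in it. By (2), they lie over no component other than $\bC$.

\subsection{Chains of affinoid curves.}
By a \emph{holed disc} we mean a non-empty affinoid obtained from a closed disc by removing finitely many open discs, all defined over a finite extension of $E$. Its ring of functions is a Dedekind domain and its Berkovich spectrum is connected \cite[\S 4.2]{Ber90}. We say that two points of $\bY(\Qb)$ are \emph{linked} if there are a holed disc $Q$ and a morphism $Q\to\bY^{\mathrm{an}}$ through both of them that sends every point of $Q(\Qb)$ to an admissible $\bC$-general point.

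\begin{proposition}\label{pro:chain}
Up to the action of $H$, any two admissible $\bC$-general points are joined by a finite sequence of points in which consecutive terms are linked.
\end{proposition}
\begin{proof}
We write $(z,\cF)$ for the point $(F_0z,N_0,\cF)$, where $z\in S'$ and $\cF\in\Fl$. We begin by describing admissibility. The use of generic filtrations for this purpose goes back to \cite{FR05} and \cite{BS07}.

By condition (1), the subobjects of $V$ are the subspaces $W'=\bigoplus_j(W'\cap V_j)$ that are stable under $\tau$ and $N_0$. They do not depend on $z$. Those with a given dimension vector $\delta=(\dim W'\cap V_j)_j$ form a projective variety $\mathrm{Gr}_\delta$. We only consider the finitely many $\delta$ for which it is non-empty. Let $v(z)\in X_*(S)_\Q$ be the valuation of $z$. On $\mathrm{Gr}_\delta$ we have $t_N=\ell_\delta(v(z))$, where
\[\ell_\delta(x)=\frac1f\sum_j\delta_j\big(v(\beta_j)+\langle\chi_j,x\rangle\big).\]
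Let $m_\delta(\cF)$ be the maximum of $t_H$ on $\mathrm{Gr}_\delta$. The function $t_H$ is upper semicontinuous on $\mathrm{Gr}_\delta\times\Fl$, and $\mathrm{Gr}_\delta$ is proper. Hence $m_\delta$ is upper semicontinuous on the irreducible variety $\Fl$. So all the $m_\delta$ attain their minimal values $m^0_\delta$ on a common dense open subset $\Fl^0$. Let $P\subseteq X_*(S)_\Q$ be the convex set defined by the inequalities $\ell_\delta\geq m^0_\delta$, with equality for the dimension vector of $V$. For $z\in S'$ we conclude the following.
\begin{itemize}
\item If $(z,\cF)$ is admissible, then $v(z)\in P$.
\item If $v(z)\in P$, the $\cF$ for which $(z,\cF)$ is admissible form an open set containing $\Fl^0$.
\end{itemize}

\emph{Moving the filtration.} Suppose that $(z,\cF)$ and $(z,\cF')$ are admissible. The points $\cF$ and $\cF'$ lie in a common translate of the big cell of $\Fl$, which is an affine space. On the line through them, only finitely many points fail to be admissible. We take a disc in this line containing $\cF$ and $\cF'$, and we remove small open discs around these points. This links $(z,\cF)$ to $(z,\cF')$. It now suffices to fix $\cF\in\Fl^0$ and to join $(z,\cF)$ to $(z',\cF)$, for $z,z'\in S'$ with valuations in $P$.

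\emph{Moving the valuation.} Suppose that $v(z)\neq v(z')$. Write $v(z')-v(z)=a\nu$ with $\nu\in X_*(S)$ and $a\in\Q_{>0}$. Consider the map $t\mapsto z\nu(t)$ on the annulus $0\le v(t)\le a$. By convexity its valuation stays in $P$. It lands in $S'$ for all but finitely many $t$, because it does so for $t=1$. Removing small discs around the exceptions links $z$ to a point of $S'$ with valuation $v(z')$.

\emph{Moving the unit part.} Suppose that $v(z)=v(z')$, and choose coordinates $S\simeq\mathbb G_m^s$. For $|t|\le1$ consider the point with coordinates $z_i(1+t(z'_i/z_i-1))$. The second factor is a unit at $t=0$ and at $t=1$, and it is a unit outside at most one residue disc. We remove these residue discs, together with small discs around the finitely many $t$ that are not mapped to $S'$. This links $z$ to $z'$.
\end{proof}

\section{Irreducible components of Emerton--Gee stacks.}\label{s:main}
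\subsection{Recollections on the stacks and their period morphisms.}
Let $\cX_G$ be the stack over $\Spf\cO$ of \'etale $(\varphi,\Gamma)$-modules for $K$ with $G$-structure. We use three known results.

\begin{theorem}[{\cite[Theorem 4.8.12, Proposition 4.8.10]{EG23} for $\GL_d$; \cite{Lee23}, \cite{Lin23}}]\label{thm:stack}
There is a closed substack $\cX=\cX_G^{?,\lambda,\tau}$ of $\cX_G$, compatible with enlarging $E$, with the following properties.
\begin{enumerate}
\item It is a $p$-adic formal algebraic stack, flat and of finite presentation over $\cO$.
\item Its $\Zb$-points are the continuous representations $\Gal_K\to G(\Zb)$ of type $(?,\lambda,\tau)$.
\item For $\bar\rho\in\cX(\F)$, the framed deformation ring $R_{\bar\rho}$ of type $(?,\lambda,\tau)$ is a versal ring to $\cX$ at $\bar\rho$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Proposition 3.3.1]{Kis08} for $\GL_d$; \cite[\S 3.3]{BG19}}]\label{thm:kisin}
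There is a morphism $\Spec R_{\bar\rho}[1/p]\to[\bY/H]$ given by $D$ on $\Qb$-points. It is formally smooth after completion at any closed point.
\end{theorem}

\begin{theorem}[{\cite{Por22}, \cite[\S\S 5.1, 5.2]{EGH}}]\label{thm:family}
Let $B$ be a reduced flat $\cO$-algebra that is topologically of finite type. Consider the \'etale $(\varphi,\Gamma)$-modules over $B$ that come from a morphism $\Spf B\to\cX_{\GL_n}^{\sst,\lambda',\tau'}$, for some $n$, $\lambda'$ and $\tau'$ with $\tau'$ trivial on $I_L$. There is a $\otimes$-functor from these to filtered $(\varphi,N,\Gal(L/K))$-modules over $B[1/p]$, which specializes to $D_{\mathrm{st},L}$ at every $\Qb$-point.
\end{theorem}

This functor is the passage to the Robba ring, provided by Porat's overconvergence theorem, followed by $D_{\mathrm{st},L}$ in families. Given $\Spf B\to\cX$ with $B$ as in the theorem, we apply it to the push-outs along all representations of $G$. These satisfy the hypothesis because they do so at every $\Zb$-point and $B$ is reduced and flat. We obtain a morphism
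\begin{equation}\label{eq:period}
\Spec B[1/p]\to[\bY/H]
\end{equation}
that is given by $D$ on $\Qb$-points. We need no other property of it.

We write $\cX(\Zb)$ for the set of isomorphism classes of $\Zb$-points. Every continuous representation $\Gal_K\to G(\Qb)$ can be conjugated into $G(\Zb)$ \cite[Theorem 4.8]{BHKT19}. So every admissible orbit is $D(\rho)$ for some $\rho\in\cX(\Zb)$. We call $\rho$ $\bC$-general if $D(\rho)$ is.

\subsection{Components of formal stacks.}\label{ss:components}
We topologize $\cX(\Zb)$ by taking as closed sets the sets of points of closed substacks. The \emph{irreducible components} of $\cX$ are those of this space. A component is \emph{geometrically irreducible} if it stays irreducible after any finite extension of $E$.

Fix a smooth surjection $\Spf B\to\cX$ and a smooth surjection $\Spf B_1\to\Spf B\times_\cX\Spf B$, both of constant relative dimension. The rings $B$ and $B_1$ are flat and topologically of finite type over $\cO$. Let $U=\Spec B[1/p]$ and $U_1=\Spec B_1[1/p]$, with flat projections $\pr_1,\pr_2:U_1\to U$. The map $U(\Qb)\to\cX(\Zb)$ is surjective, and two points have the same image exactly when they come from a point of $U_1(\Qb)$. We call a closed subset $Z\subseteq U$ \emph{invariant} if $\pr_1^{-1}Z=\pr_2^{-1}Z$.

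By flatness, an irreducible component of $U_1$ dominates an irreducible component of $U$ under each projection. We declare these two components of $U$ to be equivalent, and we take the equivalence relation that this generates.

\begin{lemma}\label{lem:components}
The following hold.
\begin{enumerate}
\item Closed subsets of $\cX(\Zb)$ correspond to invariant closed subsets of $U$. Each is the set of points of a unique reduced $\cO$-flat closed substack.
\item The irreducible components of $\cX$ correspond to the unions of the members of an equivalence class of components of $U$.
\item An invariant closed subset that contains a component of $U$ contains its whole class.
\end{enumerate}
\end{lemma}
\begin{proof}
A closed substack gives an invariant closed subset. Conversely, let $Z$ be invariant and let $I\subseteq B$ be the ideal of functions vanishing on it. The ring $B_1/\pr_i^*(I)B_1$ is $\cO$-flat. It is reduced because its generic fiber is smooth over a reduced affinoid. So $\pr_i^*(I)B_1$ is the ideal of functions vanishing on $\pr_i^{-1}Z$. It is therefore independent of $i$, and $I$ descends to $\cX$. This proves (1).

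If a component of $U_1$ maps into an invariant closed set under one projection, it does so under the other. This proves (3). Let $Z$ be the union of a class. If $\pr_1(x)$ lies on a member of the class, then by going-down $x$ lies on a component of $U_1$ that dominates this member. Hence $\pr_2(x)\in Z$. By symmetry $Z$ is invariant, and by (3) it defines an irreducible closed subset of $\cX(\Zb)$. These finitely many subsets cover $\cX(\Zb)$ and none contains another, which proves (2).
\end{proof}

\subsection{Local properties of the period morphism.}
\begin{lemma}\label{lem:open}
Let $Z\subseteq\cX(\Zb)$ be closed, let $\rho\notin Z$, and let $y\in\bY(\Qb)$ represent $D(\rho)$. Then every point in some $p$-adic neighborhood of $y$ represents $D(\rho')$ for some $\rho'\in\cX(\Zb)\setminus Z$.
\end{lemma}
\begin{proof}
After enlarging $E$, the representation $\rho$ gives a point of the rigid generic fiber of $\Spf R_{\bar\rho}$. Choose an affinoid neighborhood of this point that avoids the preimage of $Z$. Let $T$ be the $H$-torsor over it obtained by pulling back $\bY\to[\bY/H]$. It has a point above both $\rho$ and $y$. By Theorem \ref{thm:kisin}, the morphism $T\to\bY^{\mathrm{an}}$ is smooth at this point. So its image contains a neighborhood of $y$.
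\end{proof}

We will compare local rings as follows. Let $u\in U(\Qb)$ lie over $\rho$, and enlarge $E$ so that $u$ is $E$-rational. The completion of $B$ at the specialization of $u$ is versal to $\cX$ at $\bar\rho$, and so is $R_{\bar\rho}$. These two rings thus become isomorphic over $\cX$ after adjoining power series variables to each. Consequently the completed local rings of $U$ at $u$ and of $\Spec R_{\bar\rho}[1/p]$ at a point representing $\rho$ also become isomorphic after adjoining variables. Under this isomorphism, the ideals defined by any closed substack of $\cX$ correspond to each other.

\begin{lemma}\label{lem:unique}
A $\bC$-general point $\rho\in\cX(\Zb)$ lies on exactly one irreducible component of $\cX$.
\end{lemma}
\begin{proof}
Let $u$ be as above and let $y$ represent $D(\rho)$. By the comparison and Theorem \ref{thm:kisin}, the rings $\widehat\cO_{U,u}$ and $\widehat\cO_{\bY,y}$ become isomorphic after enlarging $E$ and adjoining variables. The second ring has a unique minimal prime, since $\bY_{\mathrm{red}}$ is smooth at $y$. So the first ring does too, and $u$ lies on a single component of $U$. We conclude by Lemma \ref{lem:components}(2).
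\end{proof}

\subsection{Changing the lattice.}
The family in the next proof is the standard interpolation between two lattices.

\begin{lemma}\label{lem:lattice}
If $\rho,\rho'\in\cX(\Zb)$ are conjugate under $G(\Qb)$, then some irreducible component of $\cX$ contains both.
\end{lemma}
\begin{proof}
We may enlarge $E$. By the Cartan decomposition, we may assume that both take values in $G(\cO)$ and that $\rho'=\nu(\varpi)^{-1}\rho\,\nu(\varpi)$ for a cocharacter $\nu$. Let $A=\cO\langle t,t'\rangle/(tt'-\varpi)$, which is an $\cO$-flat domain. Consider
\[\rho_t=\nu(t)^{-1}\rho\,\nu(t):\Gal_K\to G(A[1/p]).\]
Choose a closed embedding $G\subseteq\GL_n$ over $\cO$ in which $\nu$ is diagonal, with weights $a_i$. The entries of $\rho_t$ are $t^{a_j-a_i}\rho_{ij}$. They lie in $A$: this is clear if $a_j\geq a_i$, and otherwise the entry equals $(t')^{a_i-a_j}\rho'_{ij}$. So $\rho_t$ is a continuous representation with values in $G(A)$, and it defines a morphism $\Spf A\to\cX_G$ \cite[\S 6.7]{EG23}.

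All the $\Zb$-points of this family are conjugate to $\rho$ under $G(\Qb)$, so the morphism factors through $\cX$. As $A[1/p]$ is a domain, the image of these points in $\cX(\Zb)$ is irreducible. It contains $\rho$ at $t=1$ and $\rho'$ at $t=\varpi$.
\end{proof}

By Lemmas \ref{lem:unique} and \ref{lem:lattice}, an admissible $\bC$-general point $y$ determines an irreducible component $c(y)$ of $\cX$. Every $\rho$ such that $y$ represents $D(\rho)$ lies on $c(y)$ and on no other component.

\subsection{A correspondence over a curve.}
\begin{proposition}\label{pro:key}
If $y$ and $y'$ are linked, then $c(y)=c(y')$.
\end{proposition}
\begin{proof}
Let $t\mapsto y_t$ be a family over a holed disc $Q$ that links the two points. Let $Z_0=c(y)$ and let $Z_1$ be the union of the other components of $\cX$. Let $A_0$ and $A_1$ be the reduced quotients of $B[1/p]$ that they define. We extend scalars to a field of definition of the family without changing the notation. For $i=0,1$ put
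\[Q_i=\{t\in Q(\Qb)\mid y_t\text{ represents }D(\rho)\text{ for some }\rho\in Z_i\}.\]
By the defining property of $c$, the set $Q(\Qb)$ is the disjoint union of $Q_0$ and $Q_1$. Both are $p$-adically open, by Lemma \ref{lem:open} applied to $Z_1$ and to $Z_0$. Suppose that $c(y')\ne c(y)$. Then both sets are non-empty, and therefore infinite.

The scheme $\Spec(A_i\widehat\otimes\cO(Q))$ has two morphisms to $[\bY/H]$, one from \eqref{eq:period} and one from the family over $Q$. The scheme of isomorphisms between them is of finite type, so its image $I_i$ is constructible by Chevalley's theorem. The $\Qb$-points of $I_i$ project onto $Q_i$.

Let $\Spec A$ be an irreducible component of the closure of $I_i$, so that $A$ is an affinoid domain. Since $I_i$ is constructible, there is a non-zero $g\in A$ whose non-vanishing locus lies in $I_i$. We call the component \emph{horizontal} if $\cO(Q)\to A$ is injective. In that case $A$ is flat over the Dedekind domain $\cO(Q)$. Each of the other components maps to a single closed point of $Q$. Hence all but finitely many points of $Q_i$ lift to a horizontal component.

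Let $\Omega_i$ be the union of the images, in the Berkovich spectrum of $Q$, of the Berkovich spectra of the horizontal components attached to $I_i$. The sets $\Omega_0$ and $\Omega_1$ are compact and non-empty. Their union contains all but finitely many classical points, which form a dense set, so it is the whole spectrum. Since the spectrum is connected, $\Omega_0$ meets $\Omega_1$. Thus there are horizontal components $\Spec A$ for $I_0$ and $\Spec A'$ for $I_1$ such that
\[A''=A\,\widehat\otimes_{\cO(Q)}\,A'\neq0.\]

The affinoid algebra $A''$ is flat over $A$. Indeed, for a maximal ideal $\mathfrak m\subseteq A$ the ring $A''/\mathfrak m^kA''=(A/\mathfrak m^k)\otimes_{\cO(Q)}A'$ is flat over $A/\mathfrak m^k$ for all $k$, and the local criterion for flatness applies. In the same way $A''$ is flat over $A'$.

Let $g\in A$ and $g'\in A'$ be as above. By flatness $gg'$ is not a zero divisor in $A''$, so it is not nilpotent. Since $A''$ is Jacobson, it has a $\Qb$-point at which $gg'$ does not vanish. This point gives a point of $I_0$ and a point of $I_1$ above the same $t\in Q(\Qb)$. Then $t\in Q_0\cap Q_1$, which is a contradiction.
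\end{proof}

\subsection{The first main theorem.}
Recall that $\cX_\bC\subseteq\cX(\Zb)$ is the set of $\rho$ such that $D(\rho)$ lies over $\bC$. By \eqref{eq:period} and Lemma \ref{lem:components}(1) it is closed, and we also regard it as a reduced flat closed substack.

\begin{theorem}\label{thm:main}
The irreducible components of $\cX_G^{?,\lambda,\tau}$ are exactly the non-empty $\cX_\bC$. These are pairwise distinct and geometrically irreducible.
\end{theorem}
\begin{proof}
Suppose that $\cX_\bC\neq\emptyset$. The $\bC$-general points are $p$-adically dense in $\bC\times\Fl$. So Lemma \ref{lem:open} shows that the $\bC$-general points of $\cX(\Zb)$ are dense in $\cX_\bC$. By Propositions \ref{pro:chain} and \ref{pro:key} they all lie on one irreducible component $Z$. Hence $\cX_\bC\subseteq Z$.

The finitely many closed sets $\cX_{\bC'}$ cover $\cX(\Zb)$, so $Z\subseteq\cX_{\bC'}$ for some $\bC'$. A $\bC$-general point lies in $\cX_{\bC'}$ only if $\bC'=\bC$. Therefore $Z=\cX_\bC$, and different $\bC$ give different components. Since the $\cX_\bC$ cover, there are no other components. The argument applies over every finite extension of $E$, which gives geometric irreducibility.
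\end{proof}

\section{Explicit descriptions and the special fiber.}\label{s:explicit}
\subsection{The potentially crystalline case.}
Choose a point $F$ of $\bW^\crys$. Then $\bW^\crys=HF$, and $F$ acts on $\pi_0(H)$ by conjugation. The components of $[\bW^\crys/H]$ are thus indexed by the classes in $\pi_0(H)$ for the relation $x\sim hx\,F(h)^{-1}$. These are the Frobenius-twisted conjugacy classes.

\begin{theorem}\label{thm:crys}
For $?=\crys$, every $\cX_\bC$ is non-empty. So the irreducible components of $\cX_G^{\crys,\lambda,\tau}$ are in bijection with the Frobenius-twisted conjugacy classes in $\pi_0(H)$. If $\tau$ is trivial or $G=\GL_d$, the stack is geometrically irreducible.
\end{theorem}
\begin{proof}
In the last two cases $H$ is $G$ or a product of general linear groups, so it is connected. By Theorem \ref{thm:main}, it suffices to find an admissible point over each $\bC$.

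Take $F_0$ of finite order and $S$ as in Lemma \ref{lem:torus}. The torus $S$ contains the connected center of $G$. There is a unique central $x\in X_*(S)_\Q$ such that $t_N=t_H$ on every character of $G$ when $v(z)=x$. The set of $z$ with $v(z)=x$ is dense in $S$. We choose such a $z$ for which $F_0z$ has distinct eigenvalues on the simultaneous eigenspaces of $F_0$ and $S$ in $\mathfrak g$. All eigenvalues of $\Ad(F_0z)$ are units, so $t_N$ vanishes on the subobjects of $\mathfrak g$.

We claim that only finitely many parabolic subalgebras $\mathfrak p\subseteq\mathfrak g$ are subobjects. Such a $\mathfrak p$ is stable under the group $\Delta$ generated by $\tau(I_K)$, $F_0$ and $S$. This is a finite extension of $S$, so it is linearly reductive. We have $\mathfrak g^\Delta=\on{Lie}S$, and $\on{Lie}S\subseteq\mathfrak p$ because $S$ normalizes $\mathfrak p$. So the tangent space $(\mathfrak g/\mathfrak p)^\Delta$ to the fixed locus of $\Delta$ in the flag variety vanishes. This proves the claim.

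Fix such a $\mathfrak p$, together with a maximal torus and a Borel subgroup inside the corresponding parabolic subgroup. If $\cF$ is split by the antidominant representatives of the $\lambda_\kappa$, then $t_H(\mathfrak p)\le0$. By semicontinuity this inequality holds on a dense open subset of $\Fl$. We may therefore choose $\cF$ so that it holds for all of the finitely many $\mathfrak p$.

Now consider the Harder--Narasimhan filtrations for the degree $t_H-t_N$ that $(F_0z,0,\cF)$ induces on the representations of $G$. By the tensor product theorem of Faltings and Totaro, they are split by a rational cocharacter $\gamma$ of $G$ \cite[Chapter IX]{DOR10}. If $\gamma$ were not central, the part of $\mathfrak g$ of slopes $\geq0$ would be a parabolic subalgebra and a subobject of positive degree. We have excluded this. So $\gamma$ is central, and every irreducible representation of $G$ is semistable. Its degree is that of its determinant, which is $0$ by the choice of $x$. Hence $(F_0z,0,\cF)$ is admissible.
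\end{proof}

For example, let $p$ be odd, let $G=\mathrm{PGL}_2$ and let $\tau$ have image of order $2$. Then $H$ is the normalizer of a maximal torus, and there are two components for every $\lambda$.

\begin{corollary}\label{cor:dense}
Let $?=\crys$. The points of any irreducible component of $\Spec R_{\bar\rho}[1/p]$ are dense in an irreducible component of $\cX$.
\end{corollary}
\begin{proof}
Let $Z$ be the closure of these points in $\cX(\Zb)$, which is irreducible. Since $\bY$ is smooth, $R_{\bar\rho}[1/p]$ is regular by Theorem \ref{thm:kisin}. So the ideal of $Z$ vanishes in the local ring at any closed point of the given component. By the comparison before Lemma \ref{lem:unique}, it vanishes in the local ring of $U$ at some point. Hence $Z$ contains a component of $U$, and we conclude by Lemma \ref{lem:components}.
\end{proof}

\subsection{The potentially semistable case for $\GL_d$.}
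Let $G=\GL_d$ and $?=\sst$. Write $\lambda_{\kappa,1}\le\dots\le\lambda_{\kappa,d}$ for the weights of $\lambda_\kappa$. The Hodge polygon is
\[h(j)=\frac1{[K:\Q_p]}\sum_\kappa\sum_{i\le j}\lambda_{\kappa,i}.\]
Any subspace $W'$ satisfies $t_H(W')\geq h(\dim W')$, with equality on a dense open subset of $\Fl$.

Let $\omega=\{(\rho_i,m_i)\}$ be a monodromy type over $\tau$, and choose the $\rho_i$ to have finite image. Let $\mathrm{unr}(z)$ be the unramified character sending $\Phi$ to $z$. For $z\in(\Qb^\times)^s$ put
\[W_\omega(z)=\bigoplus_{i=1}^s\bigoplus_{a=0}^{m_i-1}\rho_i\otimes\mathrm{unr}(z_iq^a),\]
where $N$ maps the summand $(i,a)$ identically to the summand $(i,a-1)$ and kills the summands $(i,0)$. The summand $(i,a)$ has slope $t_N/\dim=\mu_i+a$, with $\mu_i=v(z_i)/f$. These slopes define the Newton polygon of $W_\omega(z)$.

By the classification of Weil--Deligne representations, the Frobenius-semisimple ones of inertial type $\tau$ are exactly the $W_\omega(z)$. The type $\omega$ determines and is determined by the $H$-orbit of $N$. This divides $\bW$ into locally closed strata $\bW_\omega$. The groups $H$ and $C$ in the proof of Lemma \ref{lem:torus} are now unit groups of algebras, so they are connected. Hence $\bW_\omega$ is irreducible of dimension $\dim H/C+\dim C=\dim H$. The closures $\bC_\omega$ of the strata are therefore the distinct components of $\bW$. By Lemma \ref{lem:torus}, the points isomorphic to some $W_\omega(z)$ are dense in $\bC_\omega$.

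The criterion for admissibility used below is of the kind found in \cite{FR05}, \cite{BS07} and \cite{Hu09}.

\begin{theorem}\label{thm:GL}
The locus $\cX_{\bC_\omega}$ is non-empty if and only if $\omega$ is $\lambda$-acceptable, and in this case it contains a potentially crystalline point. So the irreducible components of $\cX_{\GL_d}^{\sst,\lambda,\tau}$ are indexed by the $\lambda$-acceptable monodromy types. If $\lambda$ is regular, all monodromy types are $\lambda$-acceptable.
\end{theorem}
\begin{proof}
Suppose that $\cX_{\bC_\omega}\ne\emptyset$. By Lemma \ref{lem:open}, some $W_\omega(z)$ carries a weakly admissible filtration. For each $c$, the sum of its summands of slope at most $c$ is a subobject. So the vertices of its Newton polygon lie on or above the convex polygon $h$, and the endpoints agree. Thus $\omega$ is $\lambda$-acceptable.

Conversely, let $(\mu_i)$ be as in the definition of acceptability. Choose $z$ with $v(z_i)=f\mu_i$ such that the summands of $W_\omega(z)=(r,N)$ are pairwise non-isomorphic. Then $r$ has finitely many subrepresentations $W'$, and they all satisfy $t_N(W')\geq h(\dim W')$. Choose $\cF$ such that $t_H(W')=h(\dim W')$ for all of them. Then $(r,0,\cF)$ is weakly admissible. It lies over $\bC_\omega$, because $(r,0)$ is the limit of $(r,cN)$ as $c\to0$. This gives a potentially crystalline point of $\cX_{\bC_\omega}$. The description of the components now follows from Theorem \ref{thm:main}.

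Finally, let $\lambda$ be regular and put $\bar\lambda=h(d)/d$. Since consecutive weights differ by at least $1$, we have $h(j)\le j\bar\lambda-j(d-j)/2$. Take $\mu_i=\bar\lambda-(m_i-1)/2$. The $d$ slopes then fall into strings with consecutive differences $1$, each centered at $\bar\lambda$. Call their lengths $n_b$. If we choose $j_b$ slopes from the $b$-th string, with $\sum j_b=j$, their sum is at least
\[j\bar\lambda-\frac12\sum_bj_b(n_b-j_b)\ \geq\ j\bar\lambda-\frac12\,j(d-j)\ \geq\ h(j).\]
Equality holds throughout for $j=d$. So $\omega$ is $\lambda$-acceptable.
\end{proof}

\subsection{Connectedness of the special fiber.}
We return to general $G$. An equidimensional scheme or stack is \emph{connected in codimension one} if any two of its irreducible components are joined by a chain of components in which consecutive terms meet in codimension one.

\begin{lemma}\label{lem:grothendieck}
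Let $A$ be an $\cO$-flat domain that is topologically of finite type, and let $m=\dim A[1/p]$. Then $\Spec A/\varpi$ is non-empty, equidimensional of dimension $m$, and connected in codimension one.
\end{lemma}
\begin{proof}
The first two claims are standard. The normalization of $A$ is finite over $A$, and its special fiber maps finitely onto that of $A$. So we may assume that $A$ is normal. The scheme $\Spec A/\varpi$ is connected because idempotents lift to $A$.

Since $A$ is excellent, its completion at a closed point of the special fiber is a normal domain. By Grothendieck's connectedness theorem \cite[Expos\'e XIII, Th\'eor\`eme 2.1]{SGA2}, the spectrum of its quotient by $\varpi$ is connected in codimension one. Hence any two components of $\Spec A/\varpi$ that meet are joined by a chain of the required kind. Together with connectedness, this proves the lemma.
\end{proof}

\begin{theorem}\label{thm:special}
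Let $\cZ$ be an irreducible component of $\cX_G^{?,\lambda,\tau}$, regarded as a reduced flat closed substack. Then $\cZ_\F$ is equidimensional and connected in codimension one. In particular, so is the special fiber of $\cX_{\GL_d}^{\crys,\lambda,\tau}$.
\end{theorem}
\begin{proof}
Replace $B$ and $B_1$ by their quotients defining $\cZ$. By Lemma \ref{lem:components}, all components of $U$ are now equivalent. The two projections are smooth of the same constant relative dimension, so $U$ and $U_1$ are equidimensional. By Lemma \ref{lem:grothendieck}, so are $\Spec B/\varpi$, $\Spec B_1/\varpi$ and $\cZ_\F$.

Suppose that the components of $\cZ_\F$ are given two colors, in such a way that components of different colors never meet in codimension one. We must show that only one color is used. Pull the coloring back to the components of $\Spec B/\varpi$. Each component of $U$ comes from a minimal prime $\mathfrak q\subseteq B$. By Lemma \ref{lem:grothendieck}, all components of the special fiber of $B/\mathfrak q$ have the same color, and we give this color to the component of $U$.

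Take a component of $U_1$ and a generic point of the special fiber of its closure. By flatness, its two projections are generic points of $\Spec B/\varpi$. They have the same image in $\cZ_\F$, so they have the same color. Thus equivalent components of $U$ have the same color, and so all components of $U$ do. Every component of $\Spec B/\varpi$ lies in the special fiber of some $B/\mathfrak q$. Hence only one color is used. The last statement follows from Theorem \ref{thm:crys}.
\end{proof}

\end{document}
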